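\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[A short proof of the tunneling of the Kawasaki dynamics]
{A short proof of the tunneling of the two-dimensional Kawasaki
dynamics at low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Metastability, tunneling, lattice gases, Kawasaki dynamics,
maximum principle}

\begin{abstract}
Let $n^2$ particles, $2\le n<L/2$, move on a two-dimensional torus of
side $L$ under the Kawasaki dynamics at inverse temperature $\beta$.
Beltr\'an and Landim showed that, in the time scale $e^{2\beta}$, the
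square droplet formed by the particles moves asymptotically as a
Markov chain with a positive jump rate between any two positions. We
give an elementary proof of this theorem, based on one explicit path
and on the maximum principle. The rates are obtained as sums of
hitting probabilities of a simple random walk on a finite graph.
\end{abstract}

\maketitle

\section{Introduction}

Beltr\'an and Landim developed in \cite{bl2,bl4} a theory of tunneling
for Markov chains, and applied it in \cite{bl5} to the Kawasaki
dynamics on a fixed torus. The ground states of this model are square
droplets. The main theorem of \cite{bl5} asserts that at low
temperature the process stays almost all the time in a ground state,
and that its motion among the ground states converges to a Markov
chain in which every jump is allowed. Gois and Landim \cite{gl5} later
let the droplet and the torus grow, and obtained a Brownian motion.

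The purpose of this article is to prove the theorem of \cite{bl5}
from first principles. The original argument classifies the shallow
valleys which can be met between two squares. They fall into four
families, and the exit time and the exit distribution are computed for
each of them. The theory of \cite{bl2,bl4} is then applied twice, in
the time scales $e^\beta$ and $e^{2\beta}$. We show that the
classification, the intermediate time scale and the general theory can
all be dispensed with. Apart from the list of ground states and of
their neighbors, a single fact about the energy landscape is needed,
and it is verified along a single path.

\medskip

The convergence of finite-state chains in the zero-temperature limit
has also been studied in general. Landim and Xu \cite{lx} extended
\cite{bl4} to non-reversible chains through a recursion over the time
scales. Closest to the present work is the article of Kim \cite{kim},
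which describes the limiting chains of an arbitrary Metropolis
dynamics by contracting cycles to points. Our formula for the rates is
an instance of that construction, and we claim no novelty for it. The
proof in \cite{kim} rests on the resolvent approach \cite{lms}, on a
hierarchy of cycles and on sharp estimates of their exit
distributions. Here the formula is obtained by passing to the limit
twice in one linear equation. In the language of electrical networks
\cite{ds}, large conductances are shorted and small ones are cut. The
general theorems do not say which rates are positive in a given model,
and the Kawasaki dynamics examined in \cite{kim} has strips, not
squares, as ground states.

The mechanism behind our path is known as well. Sliding a train of
particles around a corner is the motion along the border of a droplet
studied by den Hollander, Olivieri and Scoppola \cite{hos} and by
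Bovier, den Hollander and Nardi \cite{bhn}. It is also the source of
the long jumps in \cite{bl5,gl5}. We arrange it so that every
configuration of the path is a set of known perimeter with one site
removed. One identity then bounds the energy along the whole path.

\section{Notation and Results}
\label{sec1}

Fix integers $n\ge2$ and $L>2n$. Let $\Lambda_L=(\bb Z/L\bb Z)^2$ be
the torus with its nearest-neighbor edges, and let $e_1=(1,0)$,
$e_2=(0,1)$. A configuration is identified with its set of occupied
sites, so that the state space is
$\Omega=\{\eta\subset\Lambda_L:|\eta|=n^2\}$. The energy of a set
$A\subset\Lambda_L$ is
\[
\bb H(A)\;=\;-\,\#\{\text{edges with both endpoints in }A\}\;.
\]

Write $\eta\sim\zeta$ if $\zeta$ is obtained from $\eta$ by moving one
particle to an adjacent empty site. Paths and connected subsets of
$\Omega$ refer to this relation. The Kawasaki dynamics is the Markov
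chain $\eta(t)$ on $\Omega$ with generator
\[
(L_\beta f)(\eta)\;=\;\sum_{\zeta\sim\eta}R_\beta(\eta,\zeta)\,
[f(\zeta)-f(\eta)]\;,\qquad
R_\beta(\eta,\zeta)\;=\;e^{-\beta[\bb H(\zeta)-\bb H(\eta)]_+}\;.
\]
It is irreducible, since the transpositions along the edges of a
connected graph generate all permutations of its vertices. It is
reversible for the probability measure $\mu_\beta$ proportional to
$e^{-\beta\bb H}$. Denote by $\mb P^\beta_\eta$ its law starting from
$\eta$, and by $\mb E^\beta_\eta$ the corresponding expectation.

Let $Q=\{0,\dots,n-1\}^2$, let $\eta^{\mb x}=\mb x+Q$, and let
$\Omega^0=\{\eta^{\mb x}:\mb x\in\Lambda_L\}$ be the set of squares.
We measure the energy from that of a square:
\[
h(\eta)=\bb H(\eta)+2n(n-1)\;,\quad
\bb H_j=\{\eta\in\Omega:h(\eta)=j\}\;,\quad
\bb H_{12}=\bb H_1\cup\bb H_2\;.
\]
Denote by $p(A)$ half the number of edges joining $A$ to its
complement. Every site has four neighbors, so that
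\begin{equation}
\label{per}
\bb H(A)\;=\;p(A)-2|A|\;,\qquad
h(\eta)\;=\;p(\eta)-2n\quad\text{for }\eta\in\Omega\;.
\end{equation}
Call a row or a column of the torus \emph{mixed} if it meets both $A$
and its complement. A mixed line is a cycle. It contributes at least
$1$ to $p(A)$, and exactly $1$ if and only if it meets $A$ in an
interval. This classical way of counting, also used in \cite{bl5},
identifies the ground states.

\begin{lemma}
\label{ground}
We have $h=0$ on $\Omega^0$ and $h\ge1$ on $\Omega\setminus\Omega^0$.
\end{lemma}

\begin{proof}
A square has $p=2n$. Conversely, suppose that $p(\eta)\le 2n$, and
that $\eta$ has $a$ mixed rows and $b$ mixed columns. Then
$a+b\le 2n<L$, so some row and some column are not mixed. Since every
row crosses every column, the lines which are not mixed are all empty
or all full. Hence, either all particles or all holes lie among the
$ab\le n^2$ crossings of a mixed row with a mixed column. There are
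$L^2-n^2>n^2$ holes, so the first alternative holds. It forces $a=b=n$
and $\eta$ to be the set of all these crossings. Finally, as
$p(\eta)\le a+b$, each mixed line meets $\eta$ in an interval. Thus
$\eta$ is a square.
\end{proof}

Denote by $\xi(t)$ the trace of $\eta(t)$ on $\Omega^0$, the process
obtained by deleting the time intervals spent outside $\Omega^0$. The
following is the main theorem of \cite{bl5}.

\begin{theorem}
\label{main}
Let the dynamics start from a square $\eta^{\mb x}$. As
$\beta\to\infty$, the process $\xi(e^{2\beta}t)$ converges in law, in
the Skorohod topology, to a Markov chain on $\Omega^0$. Its jump rate
$r(\mb y,\mb z)$ from $\eta^{\mb y}$ to $\eta^{\mb z}$ is strictly
positive for all $\mb y\ne\mb z$. Furthermore, for all $t>0$,
\begin{equation}
\label{negl}
\lim_{\beta\to\infty}\mb E^\beta_{\eta^{\mb x}}\Big[\int_0^t
\mb 1\{\eta(e^{2\beta}s)\notin\Omega^0\}\,ds\Big]\;=\;0\;.
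\end{equation}
\end{theorem}

\begin{remark}
The rates are given in \eqref{rates} in terms of the hitting
probabilities of a simple random walk on a finite graph which does not
depend on $\beta$. The formula of \cite{bl5} has a different form,
since it runs over an explicit list of the shallow valleys. That list
is used in \cite{gl5}, but it is not part of the theorem and is not
derived here.
\end{remark}

\begin{remark}
Our hypothesis $2\le n<L/2$ covers the range $4\le n<\sqrt L$ assumed
in \cite[Section 2]{bl5}. It is the range announced in the abstract of
that article, the case of a single particle excepted.
\end{remark}

After a sketch of the argument, we construct the path in Section
\ref{sec3}, compute the limit of the hitting probabilities in Section
\ref{sec4}, and prove Theorem \ref{main} in Section \ref{sec5}.

\section{Sketch of the proof}

A square is left at a rate of order $e^{-2\beta}$, typically by the
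jump of a corner particle. The rates of the trace process are
therefore determined by the law of the first square visited after this
jump. As a function of the starting point, the probability of ending
at a given square is harmonic for the symmetric conductances
\begin{equation}
\label{cond}
c_\beta(\eta,\zeta)\;=\;e^{\beta[2-h(\eta)]}R_\beta(\eta,\zeta)
\;=\;e^{\beta[2-\max\{h(\eta),h(\zeta)\}]}\;,\qquad\eta\sim\zeta\;.
\end{equation}
These diverge on the edges inside $\bb H_1$, and tend to zero on the
edges with an endpoint above level $2$. All other edges have
conductance $1$. In the limit we are left with a simple random walk on
the configurations of level at most $2$, in which each connected
component of $\bb H_1$ counts as one vertex. The rates are positive
provided this walk can go from any square to any other without
visiting a third one. We start with this point.

\section{Some paths of low energy}
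\label{sec3}

\subsection{Moving a particle}
For a corner $\mb w$ of the square $\eta^{\mb x}$, let
\[
\mc F(\mb x,\mb w)\;=\;\big\{(\eta^{\mb x}\setminus\{\mb w\})
\cup\{\mb z\}:\mb z\notin\eta^{\mb x}\big\}\;,
\]
and let $\mc F(\mb x)$ be the union of these four sets. Denote by
$\mc N(\eta^{\mb x})\subset\mc F(\mb x)$ the set of the eight
configurations reached from $\eta^{\mb x}$ by one jump of a corner
particle.

\begin{lemma}
\label{free}
Each $\mc F(\mb x,\mb w)$ is a connected subset of $\bb H_{12}$. The
configurations of $\mc N(\eta^{\mb x})$ have $h=2$, and all other
neighbors of $\eta^{\mb x}$ have $h\ge3$.
\end{lemma}

\begin{proof}
Since $L\ge n+2$, a site $\mb z$ outside the square has at most one
neighbor in the square. Removing a corner raises the energy by $2$,
and adding $\mb z$ lowers it by $0$ or $1$. Hence
$\mc F(\mb x,\mb w)\subset\bb H_{12}$. This set is connected because
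the complement of the square, a union of rows and columns, is
connected.

If a particle jumps from $\mb v\in\eta^{\mb x}$ to an adjacent empty
site, it has no occupied neighbor after the jump. The new value of $h$
is thus the number of neighbors of $\mb v$ in the square, which is $2$
for a corner and at least $3$ otherwise.
\end{proof}

\subsection{Moving a hole}
Let $\mb w=(n-1,n-1)$ and $\mb w'=(0,n-1)$ be the upper corners of
$\eta^{\mb 0}=Q$.

\begin{lemma}
\label{train}
There is a path in $\bb H_{12}$ which meets $\mc F(\mb 0,\mb w)$,
$\mc F(\mb 0,\mb w')$ and $\mc F(e_1)$.
\end{lemma}

\begin{proof}
Consider the rectangle $T=\{0,\dots,n\}\times\{0,\dots,n-1\}$. List as
$\mb z_0,\dots,\mb z_{3n-2}$ the sites met when going up its left
side, along its top side and down its right side. In particular,
\[
\mb z_0=(0,0)\;,\quad \mb z_{n-1}=\mb w'\;,\quad
\mb z_{2n-2}=\mb w\;,\quad \mb z_{3n-2}=(n,0)\;.
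\]
Let $B$ be the set of the remaining $(n-1)^2$ sites of $T$. For $n=4$,
with $B$ shown by bullets, the picture is
\[
\begin{array}{ccccc}
\mb z_3&\mb z_4&\mb z_5&\mb z_6&\mb z_7\\
\mb z_2&\bullet&\bullet&\bullet&\mb z_8\\
\mb z_1&\bullet&\bullet&\bullet&\mb z_9\\
\mb z_0&\bullet&\bullet&\bullet&\mb z_{10}
\end{array}
\]
For $0\le k\le n-1$, let
\[
S_k\;=\;B\cup\{\mb z_k,\dots,\mb z_{k+2n-1}\}\;.
\]
This set has $n^2+1$ sites. It consists of the $n-1$ middle columns of
$T$, the top $n-k$ sites of the left side and the top $k+1$ sites of
the right side. It meets $n$ rows and $n+1$ columns, each in an
interval, so that $p(S_k)=2n+1$. By \eqref{per},
$\bb H(S_k)=-2n(n-1)-1$. Therefore, if $\mb z_j\in S_k$ has $d$
neighbors in $S_k$,
\begin{equation}
\label{hole}
h(S_k\setminus\{\mb z_j\})\;=\;d-1\;\le\;2\;,
\end{equation}
because $\mb z_j$ has a neighbor outside $T$.

For each $k$, let a hole travel from $\mb z_{k+2n-1}$ to $\mb z_k$:
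\[
S_k\setminus\{\mb z_{k+2n-1}\}\;\sim\;
S_k\setminus\{\mb z_{k+2n-2}\}\;\sim\;\cdots\;\sim\;
S_k\setminus\{\mb z_k\}\;.
\]
For $k<n-1$ we have
$S_k\setminus\{\mb z_k\}=S_{k+1}\setminus\{\mb z_{k+2n}\}$. These $n$
paths thus join into one, which goes from
$S_0\setminus\{\mb z_{2n-1}\}=\eta^{\mb 0}$ to
$S_{n-1}\setminus\{\mb z_{n-1}\}=\eta^{e_1}$.

The only squares contained in $T$ are $\eta^{\mb 0}$ and $\eta^{e_1}$.
The first contains $\mb z_0$, which lies in $S_k$ only for $k=0$. The
second contains $\mb z_{3n-2}$, which lies in $S_k$ only for $k=n-1$.
Squares therefore occur only at the two ends of the path. Delete these
two ends. By \eqref{hole} and Lemma \ref{ground}, what remains is a
path in $\bb H_{12}$. It contains
\[
S_0\setminus\{\mb w\}\in\mc F(\mb 0,\mb w)\;,\quad
S_0\setminus\{\mb w'\}\in\mc F(\mb 0,\mb w')\;,\quad
S_{n-1}\setminus\{\mb z_n\}\in\mc F(e_1)\;,
\]
since $\mb z_n=(1,n-1)$ is a corner of $\eta^{e_1}$.
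\end{proof}

\begin{proposition}
\label{conn}
All the sets $\mc N(\eta^{\mb x})$, $\mb x\in\Lambda_L$, lie in one
connected component $\mc C$ of $\bb H_{12}$.
\end{proposition}

\begin{proof}
Translations and rotations by a right angle preserve $h$ and $\sim$,
so Lemma \ref{train} applies to any side of any square. Together with
Lemma \ref{free}, it shows that the sets $\mc F(\mb x,\cdot)$ of two
consecutive corners lie in the same component of $\bb H_{12}$. Each
$\mc F(\mb x)$ is therefore contained in one component. By Lemma
\ref{train} again, this component is the same for $\mb x$ and for
$\mb x\pm e_i$, hence for all $\mb x$.
\end{proof}

\section{Crossing the shallow valleys}
\label{sec4}

Call \emph{shallow valley} a connected component of $\bb H_1$
contained in $\mc C$. Let $\bb G$ be the graph obtained from
$(\mc C\cup\Omega^0,\sim)$ by collapsing each shallow valley to one
vertex. Loops are deleted and multiple edges are kept. We regard the
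vertices of $\bb G$ as subsets of $\Omega$, and denote by $[\eta]$ the
vertex which contains $\eta$. By Proposition \ref{conn}, $\bb G$ is
connected.

The simple random walk on $\bb G$ crosses at each step an edge chosen
uniformly among those incident to its position. Let $q(\eta,\mb y)$ be
the probability that the first square visited by this walk, started
from $[\eta]$, is $\eta^{\mb y}$. Its counterpart for the Kawasaki
dynamics is
\[
q_\beta(\eta,\mb y)\;=\;\mb P^\beta_\eta\big[\eta(H_{\Omega^0})
=\eta^{\mb y}\big]\;,\qquad
H_{\Omega^0}=\inf\{t\ge0:\eta(t)\in\Omega^0\}\;.
\]

\begin{proposition}
\label{hit}
For all $\eta\in\mc C$ and $\mb y\in\Lambda_L$,
\[
\lim_{\beta\to\infty}q_\beta(\eta,\mb y)\;=\;q(\eta,\mb y)\;>\;0\;.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{conn}, there is a path in $\mc C$ from $\eta$ to a
neighbor of $\eta^{\mb y}$. With positive probability the walk follows
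the image of this path in $\bb G$ and then steps to $\eta^{\mb y}$.
Hence $q(\eta,\mb y)>0$.

Let $u_\beta=q_\beta(\cdot,\mb y)$, and let $u$ be the limit of
$u_\beta$ along a sequence $\beta\to\infty$. As $\Omega$ is finite and
$0\le u_\beta\le1$, it suffices to show that every such limit equals
$q(\cdot,\mb y)$ on $\mc C$. On $\Omega^0$, $u$ is the indicator of
$\eta^{\mb y}$. For $\eta\in\mc C$, the Markov property gives
\begin{equation}
\label{harm}
\sum_{\zeta\sim\eta}R_\beta(\eta,\zeta)\,
[u_\beta(\zeta)-u_\beta(\eta)]\;=\;0\;.
\end{equation}

Suppose first that $\eta$ belongs to a shallow valley $\mc E$. By
Lemma \ref{free}, no neighbor of $\eta$ is a square. Thus a neighbor
either lies in $\mc E$ and is reached at rate $1$, or has $h\ge2$ and
is reached at rate at most $e^{-\beta}$. In the limit, \eqref{harm}
becomes
\[
\sum_{\zeta\sim\eta,\;\zeta\in\mc E}[u(\zeta)-u(\eta)]\;=\;0\;,
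\qquad\eta\in\mc E\;.
\]
Since $\mc E$ is finite and connected, $u$ is constant on $\mc E$ by
the maximum principle. We may therefore view $u$ as a function on
$\bb G$.

Now let $\mc E\subset\mc C$ be any vertex of $\bb G$ other than a
square. Multiply \eqref{harm} by $e^{\beta[2-h(\eta)]}$ and sum over
$\eta\in\mc E$. The conductances \eqref{cond} being symmetric, the
terms with $\zeta\in\mc E$ cancel in pairs, and
\[
\sum_{\eta\in\mc E}\;\sum_{\zeta\sim\eta,\;\zeta\notin\mc E}
c_\beta(\eta,\zeta)\,[u_\beta(\zeta)-u_\beta(\eta)]\;=\;0\;.
\]
In each remaining term $\max\{h(\eta),h(\zeta)\}\ge2$: either $\mc E$
is a point of $\bb H_2$, or it is a shallow valley, whose outer
neighbors have $h\ge2$. If $h(\zeta)\ge3$, the conductance is at most
$e^{-\beta}$. If $h(\zeta)\le2$, the conductance is $1$, and $\zeta$
belongs to $\mc C\cup\Omega^0$ because $\mc C$ is a component of
$\bb H_{12}$. The terms of this second kind correspond exactly to the
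edges of $\bb G$ at $\mc E$. Passing to the limit,
\[
\sum_{\eta\in\mc E}\;
\sum_{\zeta\sim\eta,\;\zeta\in(\mc C\cup\Omega^0)\setminus\mc E}
[u(\zeta)-u(\eta)]\;=\;0\;.
\]
This says that $u$ is harmonic for the simple random walk on $\bb G$
away from the squares. The same is true of $q(\cdot,\mb y)$, and the
two functions agree on the squares. As $\bb G$ is finite and
connected, they coincide by the maximum principle.
\end{proof}

\section{Tunneling among the ground states}
\label{sec5}

We use one standard fact \cite[Section 6]{bl2}. The trace of an
irreducible finite-state Markov chain on a subset $F$ is a Markov
chain. Its jump rate from $\eta$ to $\eta'\ne\eta$ is the holding rate
of the original chain at $\eta$, multiplied by the probability that,
starting from $\eta$, the first point of $F$ visited from the first
jump on is $\eta'$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\mb x\ne\mb y$ and decompose the above probability according to
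the first jump. The process $\xi(e^{2\beta}t)$ jumps from
$\eta^{\mb x}$ to $\eta^{\mb y}$ at rate
\[
e^{2\beta}\sum_{\zeta\sim\eta^{\mb x}}e^{-\beta h(\zeta)}\,
q_\beta(\zeta,\mb y)\;=\;
\sum_{\zeta\in\mc N(\eta^{\mb x})}q_\beta(\zeta,\mb y)
\;+\;O(e^{-\beta})\;,
\]
by Lemma \ref{free}. By Propositions \ref{conn} and \ref{hit}, this
rate converges to
\begin{equation}
\label{rates}
r(\mb x,\mb y)\;:=\;\sum_{\zeta\in\mc N(\eta^{\mb x})}
q(\zeta,\mb y)\;>\;0\;.
\end{equation}

On a fixed finite set, convergence of the rates implies convergence of
the chains in the Skorohod topology. Indeed, for each $k$ the joint
law of the first $k$ holding times and positions converges in total
variation. Since the rates are bounded, the number of jumps in a
bounded time interval is tight.

It remains to prove \eqref{negl}. For every $s\ge0$, by the
stationarity of $\mu_\beta$ and Lemma \ref{ground},
\[
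\mu_\beta(\eta^{\mb x})\,
\mb P^\beta_{\eta^{\mb x}}[\eta(s)\notin\Omega^0]\;\le\;
\mu_\beta(\Omega\setminus\Omega^0)\;\le\;
|\Omega|\,e^{-\beta}\,\mu_\beta(\eta^{\mb x})\;.
\]
The expectation in \eqref{negl} is therefore at most
$t\,|\Omega|\,e^{-\beta}$.
\end{proof}

\end{document}
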